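# Large pcf intervals and Woodin cardinals beyond projective determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that pcf{ℵₙ : n < ω} is uncountable. We show that every set of reals in L_{ω₁}(ℝ) is determined, and that every bounded subset of ℵ_{ω₁} belongs to a transitive model with infinitely many Woodin cardinals cofinal in its ordinals. Nothing is assumed about the continuum function. This weakens the hypothesis and strengthens the conclusion of the theorem of Gitik, Schindler and Shelah.

## 1. Introduction

Gitik and Mitchell [GM] obtained a sharp for a strong cardinal from 2^{ℵ₀} < ℵ_ω and ℵ_ω^{ℵ₀} > ℵ_{ω₁}. Schindler [Sch] obtained an inner model with a Woodin cardinal, assuming also 2^{ℵ₁} < ℵ_ω and a measurable cardinal. The best result I know of is the following.

> **Theorem** (Gitik–Schindler–Shelah [GSS, 1.1]). Let α be a limit ordinal and κ = ℵ_{|α|⁺}. Suppose 2^{|α|} < ℵ_α, 2^{|α|⁺} < κ and ℵ_α^{|α|} > κ. Then Mₙ^#(X) exists for all n < ω and all bounded X ⊆ κ. In particular, projective determinacy holds.

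Throughout, κ is a singular cardinal of uncountable cofinality δ. A *normal sequence* is a continuous increasing sequence ⟨κ_j : j < δ⟩ of singular cardinals above δ, cofinal in κ. The following principle comes from [GSS].

(∗)_κ: Some normal sequence satisfies max pcf{κ_j⁺ : j < l} = κ_l⁺ for every limit l < δ.

Theorem 1.3 of [GSS] derives the mice Mₙ^#(X) from the failure of (∗)_κ. In the arXiv version it is stated without an arithmetical hypothesis, but the supporting Lemmas 2.2 and 2.3 assume 2^δ < κ.

**Theorem A.** Suppose that cf([ℵ_ω]^{ℵ₀}, ⊆) > ℵ_{ω₁} and κ = ℵ_{ω₁}. More generally, suppose that (∗)_κ fails. Then:

1. Mₙ^#(X) exists for all n < ω and all bounded X ⊆ κ.
2. Every set of reals in L_{ω₁}(ℝ) is determined.
3. Every X ∈ H_κ belongs to a transitive set N with ordinals η₀ < η₁ < ⋯ such that N = ⋃ₙ V_{ηₙ}^N, each V_{ηₙ}^N satisfies ZFC, and each ηₙ is Woodin in N.

The hypotheses of [Sch] and [GSS, 1.1] imply ours, by Lemma 2.1. So does the hypothesis that GCH holds on a stationary, co-stationary subset of κ, by [GSS, 1.2]. Conclusions 2 and 3 go beyond [GSS] even when ℵ_ω is a strong limit. For example, V_{η₀}^N is a transitive model of ZFC closed under all the Mₙ^#. We do not claim that N itself satisfies ZFC, and we do not obtain AD^{L(ℝ)}.

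Theorem A follows from a closure theorem, whose terms are defined in §3.

**Theorem B.** Suppose (∗)_κ fails. If F is a mouse operator on H_κ, then F^#(X) and F^w(X) exist for every X in its domain.

We also prove an elementary restriction on how such a universe could be obtained.

**Theorem C.** Suppose cf([ℵ_ω]^{ℵ₀}, ⊆) > κ = ℵ_{ω₁}. If M is an inner model of ZFC and |𝒫(θ) ∩ M| ≤ κ for all θ < κ, then (κ⁺)^M < κ⁺.

The use of localization, and the observation that few points of a club are overlapped along a branch, come from [Sch]. The idea of assembling local core models into one of height κ comes from [GSS]. Our new difficulty is that there may be no countably closed hulls of size below κ. We assemble the core model using elementary submodels (§6). We then move the covering problem into a single local universe by comparison (§§4, 7) and solve it there (§5).

## 2. Pcf theory

We use the following theorems of Shelah; see [AM]. Let a be a set of regular cardinals that is *progressive*, meaning |a| < min a.

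- The product ∏a is θ⁺-directed modulo the ideal {b ⊆ a : max pcf b ≤ θ}.
- If a is an interval of regular cardinals, so is pcf a.
- (Localization.) If b ⊆ pcf a is progressive and μ ∈ pcf b, then μ ∈ pcf b₀ for some b₀ ⊆ b with |b₀| ≤ |a|.
- If α is a limit ordinal and α < ℵ_α, then cf([ℵ_α]^{|α|}, ⊆) = max pcf(Reg ∩ (|α|, ℵ_α)).

**Lemma 2.1.** Let a be a progressive interval of regular cardinals with |a| < δ and min a < κ < max pcf a. For every normal sequence there is a limit l < δ with max pcf{κ_j⁺ : j < l} > κ. In particular, (∗)_κ fails.

*Proof.* A tail b of {κ_j⁺ : j < δ} is contained in pcf a, and max pcf b > κ. By localization, max pcf b₀ > κ for some b₀ ⊆ b of size less than δ. ∎

The lemma applies under the first hypothesis of Theorem A. It also applies under those of [GSS, 1.1], because ℵ_α^{|α|} = 2^{|α|} · cf([ℵ_α]^{|α|}, ⊆).

**Lemma 2.2.** Fix a normal sequence. For each limit l < δ, let 𝓕_l ⊆ ∏_{j<l} κ_j⁺ have size at most θ_l. Suppose that for every g ∈ ∏_{j<δ} κ_j⁺ there is a club C ⊆ δ such that, for each limit l, some h ∈ 𝓕_l satisfies g ≤ h on C ∩ l.

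Then there is a club C such that max pcf{κ_j⁺ : j ∈ C ∩ l} ≤ θ_l for all limit points l of C.

*Proof.* Let I_l be the ideal of those d ⊆ l with max pcf{κ_j⁺ : j ∈ d} ≤ θ_l. By directedness, choose g_l strictly above all members of 𝓕_l modulo I_l. Put g(j) = sup_{l>j} g_l(j) < κ_j⁺, and take the club C given for g. If h ∈ 𝓕_l and g ≤ h on C ∩ l, then C ∩ l ⊆ {j : g_l(j) ≤ h(j)} ∈ I_l. ∎

*Proof of Theorem C.* Suppose (κ⁺)^M = κ⁺. Work first in M. For 0 < α < κ⁺ choose a surjection e_α : κ → α. For limit α choose a club c_α ⊆ α of order type cf α. For infinite cardinals θ < κ, recursively choose Φ_α(θ) < θ⁺ strictly above

- sup{Φ_β(θ) : β ∈ e_α″θ}, and
- sup{Φ_β(θ) : β ∈ c_α}, if α is a limit and cf α ≤ θ.

Now in V fix a normal sequence and put f_α(j) = Φ_α(κ_j). The f_α increase modulo bounded sets. If cf α > δ, then cf^M α < κ, so f_α eventually dominates sup_{β∈c_α} f_β. By Shelah's exact upper bound theorem [AM, 2.15 and 2.19], a sequence with these two properties has an exact upper bound h such that cf h(j) tends to κ. We may assume h(j) ≤ κ_j⁺.

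If h(j) < κ_j⁺, then cf h(j) < κ_j. By Fodor's lemma this happens only nonstationarily often. So h(j) = κ_j⁺ on a club, and each g ∈ ∏κ_j⁺ is dominated by some f_α on a tail of that club.

Finally, f_α↾l is determined by Φ_α↾κ_l ∈ M, so there are at most κ such restrictions. Lemma 2.2 with θ_l = κ contradicts Lemma 2.1. ∎

If there is no inner model with a Woodin cardinal, the core model of [JS] satisfies GCH and computes κ⁺ correctly. So Theorem C already gives Schindler's conclusion from the pcf hypothesis alone.

## 3. The inner model theory used

Premice are Mitchell–Steel premice [FSIT, St10] over a *base*, that is, a transitive self-wellordered set or structure in H_κ. Sets of ordinals and premice are treated as bases in the usual way. A premouse with a strong cutpoint is identified with the corresponding premouse over its initial segment.

We consider only cardinals of a premouse above the order type of the wellorder of its base. We write M|α for the initial segment of height α, M‖α for its passive version, and o(M) for the height of M. A premouse is *countably iterable* if its countable elementary substructures are (ω₁+1)-iterable. Lp(Y) is the stack of sound, countably iterable Y-premice projecting to Y.

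A chain ⟨Z_i⟩ of models is *approachable* if it is increasing and continuous and ⟨Z_h : h ≤ i⟩ ∈ Z_{i+1} for all i.

### Operators

We follow [St05]. A *mouse operator* F on H_κ is given by a formula ψ and finitely many parameters. It is defined on all bases Y such that the parameters lie in Y ∪ {Y}, and F(Y) is the least level of Lp(Y) satisfying ψ. We require its values to be tame. We also require that F *relativizes well*: for Y ∈ Y′, a fixed formula computes F(Y) from F(Y′) in any transitive ZFC⁻ model containing F(Y′).

Operators condense. If an elementary substructure of F(Y) is collapsed without moving the parameters, the result is again a value of F.

- F^#(Y) is the least active level of Lp(Y) closed under F.
- F^w(Y) is the least level P of Lp(Y) with a Woodin cardinal η such that P = F^#(P|η).

When these exist for all Y in the domain of F, they are again mouse operators.

We import Facts 1 and 2 below. As in [GSS] and [St05], the cited theory is used in its standard relativized form: over a base, and within a model closed under the operator that supplies Q-structures. Neither fact has a hypothesis on cardinal arithmetic.

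**Fact 1** (Jensen's covering lemma for lower-part models; see [SW]). Let L^F(Y) be the minimal F-closed Y-premouse of height κ. If F^#(Y) does not exist, then every bounded a ⊆ κ is contained in some b ∈ L^F(Y) with |b| ≤ |a| + |Y| + ℵ₁.

### Local core models

From here through Lemma 7.1, assume:

(H) G = F^# and G^# are total, X is in the domain of F, and F^w(X) does not exist.

For bounded Y ⊆ κ, the *local universe* W_Y is the minimal G-closed model over (X,Y), cut at its second indiscernible. It satisfies ZFC. Its first indiscernible is denoted Ω, and G^#(X,Y) supplies the measure on Ω needed in [CMIP]. A *weasel* is an X-premouse of height Ω.

Let N ∈ H_κ be a passive X-premouse with no largest cardinal. Let (Q(N), n(N)) be the lexicographically least pair (P,n) such that N ⊴ P ⊴ G(N) and some boldface rΣ_{n+1}^P set witnesses that o(N) is not Woodin. New bounded subsets of o(N) and singularizing partial maps count as witnesses. If there is no such pair, use (G(N), 0).

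**Fact 2.** The following hold in each local universe W. Let τ be regular in W with |X| + ℵ₁ < τ < Ω.

**(i) Existence and iterability** [CMIP, St02, St05]. The core model K^W = K(X)^W exists. It is a universal weasel with no Woodin cardinal. It and the mice G(Y′), for Y′ ∈ V_Ω, are (Ω+1)-iterable, also for finite stacks. The strategy chooses the unique branch whose Q-structure is an initial segment of G(M(𝒯)).

The same Q-structure reflection applies to any N ∈ V_Ω as above that has no Woodin cardinal. If Q(N), as an X-premouse of degree n(N), is countably iterable in V, then N is (Ω+1)-iterable in W. (In this case Q(N) does define a witness, since otherwise F^w(X) would exist.)

**(ii) Local definability** [CMIP, §6]. For regular χ with τ ≤ χ < Ω, the premouse K^W|χ is obtained from (H_χ, ∈, G, X) by a fixed recursion of length χ with first-order steps.

**(iii) Weak covering** [MSS, MS95]. If α ≥ τ is a cardinal of K^W, then cf((α⁺)^{K^W}) ≥ |α|.

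**(iv) Soundness witnesses** [CMIP, §§3–5]. For inaccessible θ < Ω there is a *very soundness witness* for K^W|θ. This is an iterable universal weasel R extending K^W|θ in which Ω is thick, such that θ ⊆ Hull^R(X ∪ Γ) for every thick Γ.

Iterations of length less than Ω and ultrapowers by set-sized extenders preserve the thickness of Ω and fix a thick class. Two iterable weasels in which Ω is thick coiterate without drops to a common weasel, by maps fixing a thick class. Finite intersections of thick classes are thick.

**(v) Hulls without countable closure** [MS95, building on MSS]. Let θ > τ and R be as in (iv). Let ⟨Z_i : i < τ⟩ be an approachable chain of elementary submodels of V_{Ω+1} of size less than τ, with Z_i ∩ τ ∈ τ and X ∪ {X,R,θ} ⊆ Z₀. For all but nonstationarily many i of uncountable cofinality, the inverse π of the collapse of Z_i has the following properties. Write R̄ = π⁻¹(R), and let 𝒯 be the tree on R in its coiteration with R̄.

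- (a) The R̄-side uses no extender of length below π⁻¹(θ).
- (b) Let μ < π⁻¹(θ) be a cardinal of R̄. Let ξ be least with ν(E_ξ^𝒯) > μ, or the last index if there is none. If M_ξ^𝒯 is a weasel with the same subsets of μ as R̄, then Ult(M_ξ^𝒯, E_π↾π(μ)) is an iterable weasel.

Here (a) is clause (1)_α of the induction in [MSS, §3], and (b) comes from the weasel case of clause (2)_α. That clause makes the phalanx formed by R and the ultrapower iterable, and comparison then embeds the ultrapower into an iterate of R. When δ = ω₁, we need only one such index i of uncountable cofinality.

From now on τ = (|X| + δ)⁺.

## 4. A lemma on iteration trees

Let ⟨·,·⟩ be Gödel pairing. For a set of ordinals B put B_ξ = {ζ : ⟨ξ,ζ⟩ ∈ B}. A *λ-section* of B is a set B_ξ ∩ λ with ξ < λ.

A *ladder* of a premouse S is a continuous, strictly increasing sequence ⟨λ_j : j < δ⟩ of S-cardinals. It need not belong to S.

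**Definition.** A sequence of sets A_j ∈ 𝒫(λ_j) ∩ S is *captured* if there is a club C ⊆ δ with the following property: for every l < δ, there is B ∈ S such that A_j is a λ_j-section of B for all j ∈ C ∩ l. The ladder has the *section property* if every such sequence is captured.

We may always replace B by B ∩ λ_l. Passing to a club subsequence does not affect the section property.

**Lemma 4.1.** Let R be a passive premouse with no largest cardinal. Let 𝒯 be a 0-maximal normal tree on R with last model M. Let ⟨λ_j⟩ be a ladder of S = M‖λ, where λ = sup λ_j. Assume all extenders of 𝒯 have length below λ.

Call 𝒯 *full* if its main branch does not drop and every bounded subset of λ in M belongs to S. In that case let k : R → M be the branch embedding, and let γ_j be least with k(γ_j) ≥ λ_j.

1. If 𝒯 is full, then the γ_j are cardinals of R, and cf(γ_j^{+R}) = cf(λ_j^{+S}) for club many j.
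2. Suppose cf(λ_j^{+S}) ≥ δ for club many j, and ⟨λ_j⟩ lacks the section property. Then 𝒯 is full, and the restriction of ⟨γ_j⟩ to a club is a ladder of R that lacks the section property.

*Proof.* Consider the intervals (crit E, ν(E)) for E used on the main branch. They are pairwise disjoint, and each is bounded in λ. Choose f : δ → δ such that the interval containing λ_i, if there is one, ends below λ_{f(i)}. Let D be the club of limit ordinals closed under f. For j ∈ D, no interval contains λ_j, since it would also contain some λ_i with i < j.

For j ∈ D let ξ_j be the first node of the main branch after which all critical points are at least λ_j. This may be the last node. All extenders used on the branch up to ξ_j have ν(E) ≤ λ_j. Remove an initial segment of D so that no drop occurs after ξ_j. The branch map i_j : M_{ξ_j} → M is then the identity below λ_j, and

𝒫(λ_j) ∩ M_{ξ_j} = 𝒫(λ_j) ∩ M.

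Let ρ be a limit ordinal, and let ⟨B^β : β < ρ⟩ be sets of ordinals with B^β ∩ λ_l ∈ S for all β and l. Say that this family *exhausts j* if each A ∈ 𝒫(λ_j) ∩ S is a λ_j-section of B^β for all sufficiently large β. In that case

(4.1) cf ρ = cf(λ_j^{+S}).

Indeed, let s(β) be least such that S|s(β) contains all λ_j-sections of B^β. Then s(β) < λ_j^{+S}, and s(β) tends to λ_j^{+S}.

Suppose a single family exhausts all sufficiently large j ∈ D, and the cofinality hypothesis of part 2 holds. Then cf ρ ≥ δ. So one B^β works for any fewer than δ of the sets A_j, and the section property holds.

*Case 1: 𝒯 is not full.* There is a least P with M|λ ⊴ P ⊴ M and a least n such that ρ_{n+1}(P) < λ. Every bounded subset of λ in P belongs to S. Let 𝔄 be the n-th reduct of P. It is an amenable structure of height ρ = ρₙ(P) ≥ λ.

We claim there is a parameter p such that, for all large j ∈ D, each A ∈ 𝒫(λ_j) ∩ S has the form A′ ∩ λ_j with

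A′ ∈ Hull₁^𝔄(λ_j ∪ {p}).

If P is (n+1)-sound, this hull is all of 𝔄 for the standard parameter p and large j. Otherwise P = M, the main branch drops, and n is its final degree. The n-th reduct of M_{ξ_j} contains A. It is the Σ₁-hull of λ_j together with the image of the standard parameter from the last drop, because the projectum and all generators up to ξ_j are at most λ_j. Since i_j is Σ₁-elementary on reducts, A′ = i_j(A) works. This proves the claim.

Let h be a partial Σ₁^𝔄(p) function such that h″λ_j is the displayed hull for each j. Let h^β be the part of h whose Σ₁ witnesses occur by stage β of the S-hierarchy of 𝔄. By amenability, h^β ∈ 𝔄. Put

B^β = {⟨ξ,ζ⟩ : ξ, ζ < λ, ξ ∈ dom h^β and ζ ∈ h^β(ξ)}.

Each B^β ∩ λ_l lies in P, hence in S. By the claim, this family exhausts all large j ∈ D. So Case 1 cannot occur under the hypotheses of part 2.

*Case 2: 𝒯 is full.* The map k is cofinal, so γ_j is defined. It is a cardinal of R because λ_j is a cardinal of M. The sequence ⟨γ_j⟩ is continuous and nondecreasing.

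Let j ∈ D and A ∈ 𝒫(λ_j) ∩ S. The model M_{ξ_j} is generated by the image of R and ordinals below λ_j. So A = k(f)(α) ∩ λ_j for some f ∈ R and α < λ_j. Put

A* = {⟨u,v⟩ : u, v < γ_j, u ∈ dom f and v ∈ f(u)} ∈ 𝒫(γ_j) ∩ R.

Then A = k(A*)_α ∩ λ_j. For B ∈ R put

B̂ = {⟨⟨ξ,α⟩,ζ⟩ : ⟨ξ,⟨α,ζ⟩⟩ ∈ k(B)}.

Since k″γ_j ⊆ λ_j, we obtain:

(4.2) If A* is a γ_j-section of B, then A is a λ_j-section of B̂.

For β < γ_j^{+R}, choose B^β ∈ R whose γ_j-sections include all of 𝒫(γ_j) ∩ R|β. By (4.2), the sets B̂^β exhaust j. Now (4.1) proves part 1.

Assume the hypotheses of part 2. If ⟨γ_j⟩ were eventually constant, one family would exhaust all large j ∈ D, giving the section property. So ⟨γ_j⟩ is strictly increasing on a club. By (4.2), if ⟨A_j*⟩ is captured in R, then ⟨A_j⟩ is captured in S. This proves part 2. ∎

## 5. The section property in a local core model

**Proposition 5.1.** Work in a local universe W in which |X| < τ. Every ladder of K^W lying in [τ, Ω) has the section property.

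*Proof.* Suppose ⟨A_j⟩ is an uncaptured sequence on a ladder ⟨α_j⟩ with α₀ ≥ τ. Choose an inaccessible θ above the ladder and a witness R as in Fact 2(iv). Apply Fact 2(v), with δ ⊆ Z₀ and both sequences in Z₀, at an index of cofinality δ. We obtain π and R̄.

Put λ_j = π⁻¹(α_j), λ = sup λ_j and S = R̄|λ. The sequence ⟨π⁻¹(A_j)⟩ is not captured in S. Otherwise we could apply π to the capturing sets and capture ⟨A_j⟩.

If η′ is a successor cardinal of S above λ₀, then cf π(η′) ≥ τ by weak covering. The range of π has size below τ and is the union of an approachable chain whose length has cofinality δ. Therefore

(5.1) cf η′ = δ and sup π″η′ < π(η′).

Let 𝒯 be the part of the R-side of the coiteration that uses extenders of length below λ. By Fact 2(v)(a) and universality, its last model M satisfies M‖λ = S. By Lemma 4.1, 𝒯 is full and the associated cardinals γ_j are not eventually constant. We use the notation of that proof.

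Put η = γ₀^{+R}, and choose j ∈ D with η < γ_j. Let k₀ : R → M_{ξ_j} be the branch map. Then

η′ := k₀(η) = k(η)

is a successor cardinal of S strictly between λ₀ and λ_j.

The node ξ_j is the index specified in Fact 2(v)(b) for μ = λ_j. Indeed, all earlier extenders have ν ≤ λ_j. If the main branch of 𝒯 continues past ξ_j, its next critical point is at least λ_j and below ν(E_{ξ_j}). If ξ_j is the last node of 𝒯, any next extender of the coiteration has length at least λ, and hence ν > λ_j.

By fullness, M_{ξ_j} is a weasel with the same subsets of λ_j as R̄. So

R′ = Ult(M_{ξ_j}, E_π↾π(λ_j))

is an iterable weasel. Its ultrapower map e agrees with π below λ_j. By (5.1), e ∘ k₀ is discontinuous at η.

Coiterate R and R′, obtaining maps u : R → R″ and v : R′ → R″. By Fact 2(iv), the maps u and v ∘ e ∘ k₀ fix a common thick class. They also fix X pointwise. So they agree below θ, and η < θ.

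The iteration map u is continuous at the successor cardinal η. The map v ∘ e ∘ k₀ is not. This is a contradiction. ∎

## 6. A core model of height κ

Fix a sufficiently large regular Θ. Let χ be regular with τ < χ < κ. A local universe W is *χ-correct* if χ < Ω and there is Z ≺ H_Θ with

χ ∪ {χ, X, G} ⊆ Z and H_χ^W = Z ∩ H_χ.

Such a W computes cardinals and cofinalities below χ correctly. It is also χ′-correct for every regular χ′ with τ < χ′ < χ.

**Lemma 6.1.** Every z ∈ H_χ belongs to a χ-correct local universe.

*Proof.* Let ⟨Z_β : β < χ⟩ be an approachable chain of elementary submodels of H_Θ, equipped with a wellorder. Require |Z_β| < χ, Z_β ∩ χ ∈ χ and z, χ, X, G ∈ Z₀. Let Z be the union.

Each Z_β ∩ H_χ is transitive. Concatenate the least codes of these sets by bounded subsets of χ, obtaining Y ⊆ χ. By approachability, Y ∩ β ∈ Z for all β < χ. Put W = W_Y. Clearly Z ∩ H_χ ⊆ H_χ^W.

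Conversely, let c ∈ W be a bounded subset of χ. Then c ∈ G^#(X,Y). Take an elementary substructure of this mouse of size below χ that contains X ∪ {X, c, χ} and meets χ in an ordinal β > sup c. By condensation it collapses to G^#(X, Y ∩ β), and the collapse fixes c. This smaller mouse belongs to the transitive set Z ∩ H_χ. So c ∈ Z.

Every element of H_χ^W is coded by such a c. Hence H_χ^W = Z ∩ H_χ. ∎

**Lemma 6.2.** There is an X-premouse K of height κ such that K|χ = K^W|χ for every χ-correct W. Moreover:

1. K has no Woodin cardinal, and it satisfies GCH above X and Σ₁-separation.
2. If θ ∈ (τ, κ) is a singular cardinal, then θ^{+K} = θ⁺.
3. For such θ, every n-sound X-premouse P with K|θ ⊴ P ⊴ G(K|θ) is (n, ω₁+1)-iterable as an X-premouse.

*Proof.* Let K_χ be the result of running the recursion of Fact 2(ii) over the true H_χ. Let Z witness that W is χ-correct. The collapse of Z fixes χ and each element of Z ∩ H_χ, and it sends H_χ to H_χ^W. By absoluteness of the recursion, it sends K_χ to K^W|χ.

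So K_χ is a premouse of height χ. It is therefore contained in Z and fixed by the collapse. Thus K_χ = K^W|χ. It follows that the K_χ cohere, and we let K be their union.

Part 2 and the first two assertions of part 1 follow by choosing χ large enough. For Σ₁-separation, use the standard consequence of condensation that K|μ ≺_{Σ₁} K for successor cardinals μ of K.

For part 3, note that every tree in H_κ belongs to a correct local universe. The strategies of Fact 2(i) agree between these universes, since they are defined from G. So K|θ⁺ is iterable for finite stacks of trees in H_κ, and P is iterable above θ for such trees.

Compare P with K|θ⁺. The P-side stays above its strong cutpoint θ. Since |P| = θ and K|θ⁺ has largest cardinal θ, the comparison ends before stage θ⁺. Otherwise the P-side would make θ⁺ a limit of cardinals of the common part. Both branches would then send some smaller ordinal to θ⁺, which the usual termination argument rules out.

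The K-side cannot lose, because its nondropping iterates have height at least θ⁺. So P embeds into an initial segment of an iterate of K|θ⁺, and it inherits iterability. ∎

## 7. Proof of Theorem B

Fix a normal sequence with κ₀ > τ. Let ⟨Z_i : i < τ⁺⟩ be an approachable chain of elementary submodels of H_Θ of size τ, with

τ ∪ X ∪ {X, G, K, ⟨κ_j⟩} ⊆ Z₀.

Let σ_i : N_i → K be the restriction of the inverse collapse, and put σ_{hi} = σ_i⁻¹ ∘ σ_h. These maps are cofinal, since δ ⊆ Z₀.

To iterate N_i by trees that are cofinal in its height, we need iterability of Q(N_i). The proof uses the pressing-down method of Jensen's covering lemma and [MS95].

**Lemma 7.1.** For some i of cofinality τ, Q(N_i) is countably iterable as an X-premouse of degree n(N_i).

*Proof.* We recall the long ultrapower. Suppose P embeds elementarily into Q(N), with N⁰ ⊴ P corresponding to N, and put n = n(N). Let φ : N⁰ → N¹ be cofinal and Σ₀-elementary. The structure Ult(P, φ) consists of classes [α,f], where f is an rΣₙ^P function with domain some γ < o(N⁰), and α < φ(γ). For n = 0 we use f ∈ P.

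By minimality of (Q(N), n), these functions give no new bounded subsets of o(N⁰) and do not singularize it. So Łoś's theorem applies, and the ultrapower map is an n-embedding. If the ultrapower is wellfounded, it is a sound premouse over N¹ projecting to N¹, and no proper level of it satisfies the formula defining G. Thus:

(7.1) If Ult(P, φ) is wellfounded and countably iterable above o(N¹), then it is an initial segment of G(N¹).

These ultrapowers compose. If φ is the restriction of an elementary map ρ : P → P′, then [α,f] ↦ ρ(f)(α) is a weak n-embedding of Ult(P, φ) into P′. Below, maps are restricted as needed and regarded as cofinal maps into the appropriate initial segments.

Suppose the lemma fails. For each i of cofinality τ, choose a countable non-iterable P_i and an elementary map ρ_i : P_i → Q(N_i). Let N_i⁰ ⊴ P_i correspond to N_i. By enlarging P_i, arrange that σ_i ∘ ρ_i maps o(N_i⁰) cofinally into some κ_l.

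The image of N_i⁰ under σ_i ∘ ρ_i is countable, so it lies in Z_h for some h < i. Put

P_i* = Ult(P_i, σ_{hi}⁻¹ ∘ ρ_i).

We have embeddings

(7.2) P_i* → Ult(P_i*, σ_{hi}) = Ult(P_i, ρ_i) → Q(N_i).

Since Q(N_i) is countably iterable above o(N_i), (7.1) gives P_i* ⊴ G(N_h|σ_h⁻¹(κ_l)). This mouse has size τ. By Fodor's lemma and the pigeonhole principle, we may fix h, l, the degree, and P_i* = P* on a stationary set of i.

For i in this set,

P̃ := Ult(P*, σ_h) = Ult(P_i, σ_i ∘ ρ_i).

If P̃ were wellfounded and countably iterable above κ_l, then (7.1) and Lemma 6.2(3) would make it iterable. Then P_i would be iterable too. Hence P̃ has a countable elementary substructure that is illfounded or not iterable above its cutpoint.

Both P* and σ_h belong to Z_{h+1}. So there is such a substructure consisting of classes [α_m, f_m], m < ω, with every α_m ∈ Z_{h+1}.

Take i in our stationary set. All these classes lie in the range of the natural embedding

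Ult(P*, σ_{hi}) → P̃, [α,f] ↦ [σ_i(α), f].

By (7.2), the substructure embeds weakly into Q(N_i). But Q(N_i) is wellfounded and countably iterable above o(N_i). This is a contradiction. ∎

*Proof of Theorem B.* Assume (∗)_κ fails.

**Sharps.** Suppose F^#(Y) does not exist. Take a normal sequence with κ₀ > |Y| + δ, and let l < δ be a limit. By Fact 1, the range of any f ∈ ∏_{j<l} κ_j⁺ is contained in some b ∈ L^F(Y) with b ⊆ κ_l and |b| < κ₀. The function j ↦ sup(b ∩ κ_j⁺) belongs to the product and dominates f.

By GCH in L^F(Y) above Y, there are at most κ_l⁺ such sets b. So (∗)_κ holds, a contradiction. Thus G = F^# is total. The same argument shows that G^# is total.

**The Woodin cardinal.** Suppose F^w(X) does not exist, so that (H) holds. Let K and ⟨κ_j⟩ be as above. Let 𝓕_l consist of the members of ∏_{j<l} κ_j⁺ of the form j ↦ h(κ_j), where h ∈ K and h : κ_l → κ_l. Then |𝓕_l| ≤ κ_l⁺. We verify the hypothesis of Lemma 2.2, which will give (∗)_κ and a contradiction.

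Fix g ∈ ∏κ_j⁺. Since κ_j^{+K} = κ_j⁺, we can choose

A_j ∈ 𝒫(κ_j) ∩ K with A_j ∉ K|g(j).

Apply Lemma 7.1 to a chain with ⟨A_j⟩ ∈ Z₀. Write σ : N → K for the resulting map, and κ̄_j, Ā_j for the preimages of κ_j, A_j. By approachability, cf(κ̄_j^{+N}) = τ.

Choose a τ⁺-correct local universe W containing N, ⟨κ̄_j⟩ and ⟨Ā_j⟩. By Fact 2(i), N is iterable in W.

*Step 1: capturing in an iterate of N.* Work in W and compare N with K^W. By universality, the comparison ends before Ω and the N-side does not drop. It gives a cofinal map i : N → N′, where N′ is an initial segment of the last model on the K^W-side. Since N′ has no largest cardinal, all extenders used have length below o(N′).

Put λ_j = sup i″κ̄_j. This is a ladder cofinal in N′, and κ̄_j is the least ordinal whose image is at least λ_j. Lemma 4.1(1), applied to the N-side, gives

cf(λ_j^{+N′}) = τ for club many j.

Suppose this ladder lacks the section property. Apply both parts of Lemma 4.1 to the K^W-side. We get a ladder ⟨γ_j⟩ of K^W that lacks the section property and whose K^W-successors have cofinality τ. A tail of it lies above τ, contradicting Proposition 5.1.

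So ⟨i(Ā_j) ∩ λ_j⟩ is captured in N′. Let C be a club witnessing this.

*Step 2: pulling back to N.* Fix a limit l < δ. Take B ∈ N′ such that i(Ā_j) ∩ λ_j is a λ_j-section of B for all j ∈ C ∩ l. For N-cardinals ζ and ordinals x with ζ < x < κ̄_l, put

w(ζ,x) = {a ∈ 𝒫(x) ∩ N : i(a) = B_ξ ∩ i(x) for some ξ < i(ζ)}.

We claim that w ∈ N. Each extender E on the branch is close to the model to which it is applied [FSIT, 6.1.5]. In particular, its component measures are boldface Σ₁ over that model. By Łoś's theorem and cofinality, the preimage of a boldface Σ₁ relation under i_E is boldface Σ₁. This property is preserved under compositions and direct limits, so i has it.

The relation "a ∈ w(ζ,x)" is therefore Σ₁ over N and bounded in N. Since N inherits Σ₁-separation from K, we get w ∈ N.

Next we show

(7.3) N ⊨ |w(ζ,x)| ≤ ζ.

Otherwise let f ∈ N inject ζ^{+N} into w(ζ,x). In N′ the set

{α < i(ζ^{+N}) : i(f)(α) = B_ξ ∩ i(x) for some ξ < i(ζ)}

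has size at most i(ζ). It contains i″ζ^{+N}, which is cofinal in i(ζ^{+N}) = i(ζ)^{+N′}. This is impossible.

Now work in N. For a limit cardinal θ < κ̄_l, let 𝓑(θ) be the set of A ⊆ θ such that, for some cardinal ζ < θ,

A ∩ x ∈ w(ζ,x) for all x ∈ (ζ, θ).

Fix ζ and count these sets using (7.3). If cf θ ≤ ζ⁺, there are at most ζ^{ζ⁺} of them. If cf θ > ζ⁺, there are at most ζ, since any ζ⁺ distinct ones would be distinguished below some x < θ. By GCH, |𝓑(θ)| ≤ θ.

Let h̄(θ) < θ^{+N} be least with 𝓑(θ) ⊆ N|h̄(θ), and let h̄ be 0 elsewhere on κ̄_l. Then h̄ ∈ N.

Let j ∈ C ∩ l, and write i(Ā_j) ∩ λ_j = B_ξ ∩ λ_j with ξ < λ_j. Choose an N-cardinal ζ < κ̄_j with ξ < i(ζ). This ζ witnesses Ā_j ∈ 𝓑(κ̄_j).

Put h = σ(h̄). Then A_j ∈ K|h(κ_j), so

g(j) < h(κ_j) < κ_j⁺ for all j ∈ C ∩ l.

Also h(κ_j) < κ_j⁺ for every j < l, so h determines a member of 𝓕_l. This verifies the hypothesis of Lemma 2.2. ∎

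## 8. Proof of Theorem A

By Lemma 2.1 we may assume that (∗)_κ fails. We iterate Theorem B along wellfounded relations.

**Lemma 8.1.** Let ≺ be a wellfounded relation on a subset of H_κ. Suppose it is defined from a parameter X ∈ H_κ by a formula absolute to admissible sets. Then for p in its field there are mouse operators J_p and F_p = (J_p)^w, with parameters X and p, such that:

J_p(Y) is the least admissible level of Lp(Y) having F_q(Y) as a proper initial segment for every q ∈ Y ∪ {Y} with q ≺ p.

*Proof.* First we check that the definitions are uniform in p. Consider a level of a premouse, viewed over its base or over a strong cutpoint. Whether it has the form J_p, (J_p)^# or F_p is determined by its first-order properties and by which of its proper levels have these forms. A single recursion on levels therefore gives defining formulas with p as a parameter.

The usual relativization procedures are uniform in the same way. Let Y ∈ Y′.

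- To compute J_p(Y) from J_p(Y′), compute the relevant F_q(Y) from the F_q(Y′). Stack them and pass to the next admissible level.
- To compute (J_p)^#(Y), build the minimal J_p-closed model over Y inside (J_p)^#(Y′). Restrict the top measure to it and take the core.
- To compute F_p(Y), run the full background construction over Y below the distinguished Woodin cardinal of F_p(Y′). Continue it by (J_p)^#, and take the core of the first level of the required form.

Each procedure calls the others only on proper initial segments of the given mouse, except that the third calls the second on the whole mouse. So these too form a single recursion.

Now argue by ≺-induction. If F_q is an operator for all q ≺ p, the stack of the relevant F_q(Y) exists and has size at most |Y| + ℵ₀. The next admissible level is countably iterable and projects to Y. So J_p is an operator. By Theorem B, so is F_p. ∎

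**Parts 1 and 2.** Apply Lemma 8.1 to the usual order on ω₁. The mouse F_α(Y) is active, has a Woodin cardinal, and above that cardinal is closed under all F_β with β < α. By induction, Fₙ(Y) extends Mₙ^#(Y). This gives part 1.

For part 2 we use the classes S_α of [AMS, §4]. Class S₀ requires an active level. Class S_{β+1} requires a level with a Woodin cardinal above which it is of class S_β. A limit class requires an active level of all earlier classes.

By induction, if the real x codes α, then F_α(x,α), regarded as an x-mouse, is of class S_α. Iterating out a top measure gives proper class versions. By [AMS, Theorem 4.4], the existence of these iterable mice for every α < ω₁, on a cone of reals x, implies σ-projective determinacy. The σ-projective sets are exactly the sets of reals in L_{ω₁}(ℝ) [AMS, §3].

**Part 3.** We may assume X is a base. For bases M, M′ with X ∈ M ∪ {M}, define M′ ≺ M to mean that M′ is an M-premouse satisfying ZFC and either

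- M = X, or
- the universe of M is V_{o(M)}^{M′}, and o(M) is Woodin in M′.

This relation is absolute to admissible sets. Suppose it is wellfounded, and take the operators of Lemma 8.1. Put M₀ = X. Let ηₙ be the distinguished Woodin cardinal of F_{Mₙ}(Mₙ), and put

M_{n+1} = F_{Mₙ}(Mₙ)|ηₙ.

Then M₁ ≺ M₀. Suppose M_{n+1} ≺ Mₙ, and consider

P = F_{Mₙ}(Mₙ) = (J_{Mₙ})^#(M_{n+1}).

By the definition of J_{Mₙ}, the mouse F_{M_{n+1}}(M_{n+1}) is a proper initial segment of P. So M_{n+1} ∈ M_{n+2} ⊆ P.

In P, the universe of M_{n+1} is V_{ηₙ} and ηₙ is Woodin. Both facts pass to M_{n+2}, because the witnessing extenders lie in M_{n+1}. So M_{n+2} ≺ M_{n+1}. We have produced an infinite descending sequence, contradicting wellfoundedness.

Hence ≺ is illfounded. Take any infinite descending sequence and discard its first term. Each remaining term satisfies ZFC, contains X, and is a rank initial segment of the next term, in which its height is Woodin. The union N of their universes is as required. ∎
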